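\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbf C}
\newcommand{\bq}{\mathbf Q}
\newcommand{\bu}{\mathbf U}
\newcommand{\bt}{\mathbf T}
\newcommand{\LL}{\mathbb L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
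\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{On systems of identities in affine Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Iltyakov, on the variety generated by a finite--dimensional complex Lie algebra every system of identities is equivalent to a finite subsystem. We prove that this remains true on the class of all Lie algebras having an ideal of codimension one in such a variety, and that central extensions of the ideal may be allowed. Every affine Kac--Moody algebra belongs to a class of this kind, together with all its subquotients. The proof rests on a Noetherian property of tensor powers of relatively free differential Lie algebras. Whether an affine Kac--Moody algebra has a finite basis of identities is left open.
\end{abstract}
\maketitle

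\section*{Introduction}

This paper is concerned with polynomial identities of affine Kac--Moody algebras and, more generally, of the Lie algebras obtained by adjoining a derivation to an algebra which satisfies the identities of a finite--dimensional one. The background is the Specht problem, which asks whether every system of identities in characteristic zero follows from a finite subsystem. Kemer \cite{Ke} answered it affirmatively for associative algebras. For Lie algebras it is open; see the recent survey \cite{Dr}. The answer is known to be positive in several solvable varieties, for instance for algebras with nilpotent derived algebra \cite{Kr}. The result closest to ours is the theorem of Iltyakov \cite{Il}, which gives a positive answer in the variety generated by any finite--dimensional Lie algebra $\lie g$.

The loop algebra $\lie g\otimes\bc[\zeta^{\pm1}]$ has the same identities as $\lie g$, so it is covered by Iltyakov's theorem. The situation changes when the degree derivation is adjoined. If $\lie g$ is simple, there are then polynomials alternating in arbitrarily many variables which are not identities, and the algebra lies in no variety generated by a finite--dimensional algebra. The identities of affine Kac--Moody algebras were studied by Zaicev \cite{Za}. He showed that they distinguish the untwisted algebras, that twisting does not change them, and that the resulting varieties have exponential growth. We are not aware of any published chain condition for these algebras. We prove the following.

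\begin{thm}\label{thm1}
Let $\widehat{\lie g}$ be an affine Kac--Moody algebra. Every system of Lie identities has a finite subsystem such that any subquotient of $\widehat{\lie g}$ which satisfies the subsystem satisfies the whole system.
\end{thm}

This is a special case of Theorem~\ref{thm2}, where the algebra is only required to have an ideal of codimension at most one in a fixed variety of a suitable kind. The derivation induced on that ideal is arbitrary. The case of codimension zero contains Iltyakov's theorem, which we do not use. We also obtain a finite basis theorem in the absolute sense, for systems in which all variables but one range over the derived algebra (Corollary~\ref{s:cor}).

These results fall short of a solution of the Specht problem for the variety generated by $\widehat{\lie g}$. We do not prove that $\widehat{\lie g}$ itself has a finite basis of identities. The missing step is described in \S\ref{s:conj}.

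The paper is arranged as follows. Section~\ref{sec1} introduces the modules $F_I$ in which we work, and Section~\ref{sec2} states the results. Section~\ref{sec3} treats the coefficient modules used in the induction. Here we follow the method of Higman and Cohen \cite{Hi,Co}, which was applied to differential identities of commutative algebras in \cite{DIU}. Section~\ref{sec4} deals with nilpotent extensions. We lift a submodule to the Chevalley--Eilenberg complex, where it becomes stable under multisymmetric functions; the use of symmetric functions on a tensor power goes back to Krasil'nikov \cite{Kr}. Section~\ref{sec5} deals with simple Lie algebras. As in \cite{Il,Ke,Ra}, we use central polynomials which absorb traces, and we combine them with an Artin--Rees argument. The device of inserting new variables only to the right of a first one is modelled on the ordered surjections of \cite{SS}. The proofs are completed in Section~\ref{sec6}.

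\section{Identities and substitutions}\label{sec1}
In this section we fix notation and define the modules whose submodules record systems of identities. The ground field is $\bc$.

\subsection{}
Let $\LL$ be the free Lie algebra on $x_1,x_2,\dots$, so that $\bu(\LL)$ is the free associative algebra. A \emph{T--ideal} is an ideal of $\LL$ stable under all endomorphisms; it is generated as such by its multilinear elements. For a T--ideal $I$ and a Lie algebra $\lie a$, let $I(\lie a)$ be the span of the values of $I$ on $\lie a$. This is an ideal, stable under all derivations of $\lie a$. We write $\Id(\lie a)$ for the T--ideal of identities of $\lie a$, and set $I^{[1]}=I$ and $I^{[k+1]}=[I^{[k]},I]$. Let $J_m\subset\bu(\LL)$ be the ideal of associative identities of $m\times m$ matrices.

\subsection{}\label{s:level}
For $t\ge0$ set
$$I_t=[\LL,\LL]\cap\bigcap_{\dim\lie s\le t}\Id(\lie s),$$
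where $\lie s$ runs over the finitely many simple Lie algebras of dimension at most $t$.

\begin{defn}
A T--ideal $I$ is \emph{of level $t$} if there exist $m,N$ with
$$I_t^{[N]}\subset I,\qquad \ad(J_m^N)\,\LL\subset I.$$
It is \emph{of finite level} if it is of level $t$ for some $t$.
\end{defn}

\begin{lem}
\begin{enumerate}[{\rm(i)}]
\item If $\dim\lie h\le t$, then $I_t(\lie h)$ annihilates every irreducible finite--dimensional $\lie h$--module.
\item The T--ideal $I_t$ is of level $t$, and so is $\Id(\lie g)$ if $\dim\lie g\le t$.
\item If $I$ and $I'$ are of level $t$, then so are $I\cap I'$ and $[I,\LL]$.
\end{enumerate}
\end{lem}
\begin{proof}
The image of $\lie h$ in an irreducible representation is reductive of dimension at most $t$, which gives (i). Applying (i) to a composition series of the adjoint module, we get $I_t^{[t+1]}\subset\Id(\lie g)$. Since $\ad(J_m)$ annihilates any Lie algebra of dimension at most $m$, part (ii) follows. For (iii) it is enough to increase $m$ and $N$.
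\end{proof}

\subsection{}\label{s:pol}
We shall use Weyl's polarization principle \cite{We} in the following form. Let $V,V'$ be finite--dimensional spaces. Consider the $V'$--valued polynomial functions of $x_1,x_2,\ldots\in V$, with the group $GL$ of linear changes of the variables acting on them. All irreducible constituents correspond to partitions with at most $\dim V$ parts. Hence any subquotient of this $GL$--module is generated by its elements which involve only $x_1,\dots,x_{\dim V}$.

\subsection{}\label{s:L}
Consider the free Lie algebra on a generator $y$ and generators $z_p$ indexed by the ordered set $\bq$ of rational numbers. It is graded by the degrees in the $z_p$, and so are the tensor products, enveloping algebras and other spaces which we form from it. \emph{In all these spaces we factor out the components of degree at least two in some $z_p$.} This is harmless, because our operators never lower these degrees, apart from renaming the variables. Thus each space has the form $M=\bigoplus_S M(S)$, where $S$ runs over the finite subsets of $\bq$, and
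$$(M\otimes M')(S)=\bigoplus_{S=S'\sqcup S''}M(S')\otimes M'(S'').$$
The words \emph{graded} and \emph{homogeneous} refer to this grading.

Let $\cL$ be the resulting Lie algebra, let $\cK=\bigoplus_{S\ne\emptyset}\cL(S)$, and put $\cK'=[\cK,\cK]$. We use three kinds of operators on $\cL$.
\begin{enumerate}[(a)]
\item \emph{Renamings}: the automorphisms induced by order--preserving bijections of $\bq$.
\item The derivations $\eta_p$, $p\in\bq$, which send $z_p$ to $[y,z_p]$ and the other generators to zero.
\item \emph{Substitutions}: the derivations which send one generator $x$ to some $g\in\cK'(S)$ and the other generators to zero. Here either $x=y$, or $x=z_p$ with $p\in S$.
\end{enumerate}
The elements of $S$ in the first case, and of $S\setminus\{p\}$ in the second, are the \emph{new variables} of the substitution. There is always at least one.

These operators act on tensor powers of $\cL$, the derivations by the Leibniz rule. A \emph{submodule} is a graded subspace stable under them, and a \emph{module} is a subquotient of a finite direct sum of such tensor powers. A module is \emph{Noetherian} if its submodules satisfy the ascending chain condition. Note that we do not require stability under arbitrary permutations of the variables.

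\subsection{}\label{s:F}
For a T--ideal $I$, define the module
$$F_I=\cK/I(\cK).$$
Let $P$ be a polynomial $GL$--module in the variables $x_i$. Write $P_S$ for its multilinear part in variables indexed by $S$, and set
$$P^\flat(S)=\bc[\eta_p:p\in S]\otimes P_S.$$
By Lazard elimination, the ideal generated by the $z_p$ in the free Lie algebra is free on the elements $(\ad y)^ez_p$, $e\ge0$. Therefore
\begin{equation}\label{flat}
F_I\cong(\LL/I)^\flat .
\end{equation}
Under this isomorphism, $\prod_p\eta_p^{e_p}\otimes f$ corresponds to the value of $f$ at the elements $(\ad y)^{e_p}z_p$, and $\ad y$ acts on $F_I(S)$ as $\sum_{p\in S}\eta_p$.

\section{The main results}\label{sec2}

\subsection{}
Given a T--ideal $I$, let $\mathcal X(I)$ be the class of Lie algebras which have an ideal $\lie a$ of codimension at most one with $I(\lie a)=0$. It is closed under subalgebras and quotients. Our principal result is the following.

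\begin{thm}\label{thm2}
Let $I$ be of finite level. Every subset $\Sigma\subset\LL$ has a finite subset $\Sigma_0$ such that any algebra in $\mathcal X(I)$ which satisfies the identities $\Sigma_0$ satisfies all the identities $\Sigma$.
\end{thm}

In particular, there is no infinite strictly descending chain of varieties each generated by a subclass of $\mathcal X(I)$. We deduce Theorem~\ref{thm2} from the case $a=1$ of the next statement. The higher tensor powers are needed for the induction.

\begin{thm}\label{thm3}
If $I$ is of finite level, then the module $F_I^{\otimes a}$ is Noetherian for all $a\ge0$.
\end{thm}

\subsection{}\label{s:cor}
We record two consequences in which no ambient class is fixed. For $I=\Id(\lie g)$ the first is due to Iltyakov \cite{Il}.

\begin{cor}
Let $I$ be of finite level.
\begin{enumerate}[{\rm(i)}]
\item The T--ideal $I$ is finitely generated.
\item Let $\Sigma$ be any set of Lie polynomials $f(y;z_1,\dots,z_s)$, $s\ge1$, which are multilinear in the $z_i$ and of arbitrary degree in $y$. Then the variety of all Lie algebras $L$ which satisfy $I([L,L])=0$ and the identities
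$$f(y;[x_1,x_2],\dots,[x_{2s-1},x_{2s}])=0,\qquad f\in\Sigma,$$
has a finite basis.
\end{enumerate}
\end{cor}

\subsection{}
Theorem~\ref{thm2} does not reduce to the finite--dimensional case. In $\widehat{\lie{sl}}_2$, take $y$ to be the degree derivation, $z_i=h\otimes\zeta^i$ for $0\le i\le n$, and $z=e\otimes1$. Then the polynomial
$$\sum_{\sigma}\sgn(\sigma)\,\ad(z_{\sigma(0)})\ad\big((\ad y)z_{\sigma(1)}\big)\cdots\ad\big((\ad y)^nz_{\sigma(n)}\big)\,z$$
takes the non--zero value $2^{n+1}\det(i^j)_{0\le i,j\le n}\;e\otimes\zeta^{n(n+1)/2}$. On the other hand, it is an identity of every Lie algebra of dimension at most $n$.

\subsection{}\label{s:conj}
We expect more to be true.

\begin{conj}
Every T--ideal containing the identities of an affine Kac--Moody algebra is finitely generated.
\end{conj}

The proof of Theorem~\ref{thm2} attaches to each T--ideal a submodule of $F_I$. This submodule remembers the evaluations in which each variable either lies in the ideal $\lie a$ or equals one fixed element $y$. That is enough to decide which members of $\mathcal X(I)$ satisfy the identities. We do not know that it is enough to recover the T--ideal, and for this reason our argument does not prove the conjecture.

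\section{Word modules}\label{sec3}
We shall prove Theorem~\ref{thm3} with coefficients. In this section we define the coefficients and establish their properties.

\subsection{}\label{s:word}
Fix a finitely generated commutative algebra $R$, a finite set of \emph{marks} and a finite set of \emph{letters}. Each letter is declared to be either \emph{free} or \emph{attached} to one of the marks. A \emph{word} on $S$ is a labelling of $S$ by letters and marks in which every mark occurs exactly once, and every attached letter occurs only to the right of its mark.

The \emph{word module} $D$ has as $D(S)$ the free $R[\eta_p:p\in S]$--module on the words on $S$. Renamings act in the evident way. The operator $\eta_p$ acts on $D(S)$ by multiplication if $p\in S$ and by zero otherwise, and substitutions act by zero.

Let $\Lambda$ be the vector space spanned by the letters. Define a commutative algebra $\cA=\cA_D$ by
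$$\cA(S)=R\otimes\Lambda^{\otimes S}\otimes\bc[\eta_p:p\in S].$$
It acts on $D$ by inserting letters in the indicated positions and multiplying the coefficients. The result is zero if a position is already occupied, or if the new labelling is not a word.

If $E$ is a module, then by a submodule of $E\otimes D$ we mean a graded subspace stable under the operators of \S\ref{s:L} \emph{and} under $\cA_D$. A tensor product of word modules is again a word module.

\begin{lem}
Every word module is Noetherian.
\end{lem}
\begin{proof}
A \emph{monomial} is a word times a monomial in the $\eta_p$. Thus it assigns to each $p\in S$ a pair (symbol, exponent). Order the symbols arbitrarily, order the pairs lexicographically, and order the monomials on $S$ lexicographically from left to right. This is a well--ordering. For a submodule $N$ and a monomial $w$, let $\lc_w(N)\subset R$ be the ideal of coefficients of $w$ in those elements of $N$ which involve no larger monomial.

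Write $w\preceq w'$ if some order--preserving injection of the underlying sets preserves the symbols and does not decrease the exponents. Then $w'$ is obtained from $w$ by a renaming, insertions of letters and multiplications by the $\eta_p$. These operations preserve the order of the monomials which they do not annihilate. Hence $\lc_w(N)\subset\lc_{w'}(N)$.

Suppose that $N_1\subsetneq N_2\subsetneq\cdots$, and choose $w_l$ with $\lc_{w_l}(N_l)\ne\lc_{w_l}(N_{l+1})$. By Higman's lemma \cite{Hi} there is an infinite subsequence $w_{l_1}\preceq w_{l_2}\preceq\cdots$. The ideals $\lc_{w_{l_i}}(N_{l_i+1})$ then increase strictly with $i$, which is impossible since $R$ is Noetherian.
\end{proof}

\subsection{}\label{s:rey}
Call a module $E$ \emph{stably Noetherian} if $E\otimes D$ is Noetherian for every word module $D$. This property passes to submodules, quotients and extensions.

\begin{lem}
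Let $E$ be stably Noetherian and let $D$ be a word module. Let a reductive group $G$ act rationally on $R$ by automorphisms and linearly on $\Lambda$. Assume that it preserves the span of the free letters and, for each mark, the span of the letters attached to it. Let $W$ be a finite--dimensional $G$--module. Then the graded subspaces of $E\otimes(D\otimes W)^G$ which are stable under the operators of \S\ref{s:L} and under $\cA_D^G$ satisfy the ascending chain condition.

If $G$ is finite, the same holds for such subspaces of $E\otimes D$.
\end{lem}
\begin{proof}
Let $N$ be such a subspace. The algebra $\cA$ commutes with substitutions and is normalized by renamings and by the $\eta_p$. So $\cA N$ is a submodule of $E\otimes D\otimes W$, which is Noetherian. The Reynolds operator gives $(\cA N)^G=\cA^GN=N$, and hence $N\mapsto\cA N$ is injective. For the last statement take $W=\bc[G]$.
\end{proof}

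\section{Nilpotent extensions}\label{sec4}

\subsection{}\label{s:nil}
The goal of this section is the following reduction.

\begin{prop}
Suppose that all tensor powers of $F_{I_t}$ are stably Noetherian. Then the same is true of $F_I$ for every $I$ of level $t$.
\end{prop}

\subsection{}\label{s:pbw}
We begin with a fact about matrices. Let $\bu_k$ denote the terms of the Poincar\'e--Birkhoff--Witt filtration of $\bu(\LL)$.

\begin{lem}
For all $m,N$ there exists $n$ such that
$$[x_1,x_2][x_3,x_4]\cdots[x_{2n-1},x_{2n}]\in J_m^N+\bu_{n-1}.$$
\end{lem}
\begin{proof}
By taking products, it suffices to treat $N=1$. Let $B=\gr(\bu(\LL)/J_m)$, which is a quotient of $\Sym(\LL)$, and put $r=m^2$. For a matrix $x$, the operators $(\ad x)^j$, $0\le j\le r$, are linearly dependent. Hence $J_m$ contains
$$\sum_\sigma\sgn(\sigma)\prod_{i=0}^r(\ad x_1)^{\sigma(i)}(x_2^{\,i}).$$
Its symbol is the Wronskian of $1,x_2,\dots,x_2^r$ with respect to the derivation $\ad x_1$ of $\Sym(\LL)$, namely
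$$\Big(\prod_{i=0}^r i!\Big)\,[x_1,x_2]^{r(r+1)/2}.$$
Thus each $[x_i,x_j]$ is nilpotent in $B$. For large $n$, therefore, every product of $n$ commutators $[x_i,x_j]$ with $i,j\le r$ is zero in $B$. As a $GL$--module, $B$ is isomorphic to the algebra of generic $m\times m$ matrices. By \S\ref{s:pol} the restriction $i,j\le r$ can be dropped.
\end{proof}

\subsection{}\label{s:coc}
Replacing $I$ by $I\cap I_t$, we may assume that $I\subset I_t$. Set
$$Q=F_{I_t},\qquad \widehat Q=\cL/I_t(\cK)=\bc y\oplus Q,\qquad \mathcal E=\cL/\big(I(\cK)+I_t^{[2]}(\cK)\big).$$
Let $M$ be the kernel of $\mathcal E\to\widehat Q$. It is an abelian ideal, so $\bu(\widehat Q)$ acts on it, and it lies in the image of $\cK'$. The ideals $I_t^{[j]}(\cK)$ induce a finite filtration of $F_I$ whose factors are $Q$ and quotients of the modules $M^{\otimes j}$. It is therefore enough to prove that
$$X=Q^{\otimes a}\otimes M^{\otimes j}\otimes D$$
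is Noetherian for all $a,j$ and all word modules $D$.

Let $C_i=\bu(\widehat Q)\otimes\bigwedge^i\widehat Q$ be the Chevalley--Eilenberg complex of left $\bu(\widehat Q)$--modules, with differential $\partial$. For $g\in\widehat Q$ define left $\bu(\widehat Q)$--linear maps
$$\theta_g(u\otimes w)=ug\otimes w-u\otimes[g,w],\qquad \epsilon_g(u\otimes w)=u\otimes g\wedge w.$$
They satisfy Cartan's formula
\begin{equation}\label{cartan}
\theta_g=\partial\epsilon_g+\epsilon_g\partial .
\end{equation}

Call a linear map \emph{admissible} if it sends each component of degree $S$ into the sum of the components of degrees $S'\supset S$. For an admissible linear section $s:\widehat Q\to\mathcal E$, define
$$\phi_s:C_2\to M,\qquad \phi_s(u\otimes g\wedge g')=u\big([sg,sg']-s[g,g']\big).$$
This is the cocycle of the extension, so $\phi_s\partial=0$. If $\sigma:\widehat Q\to M$ is admissible and $\hat\sigma:C_1\to M$ is its $\bu(\widehat Q)$--linear extension, then
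\begin{equation}\label{cob}
\phi_{s+\sigma}=\phi_s+\hat\sigma\partial .
\end{equation}

\subsection{}\label{s:sharp}
Put $X^\sharp=Q^{\otimes a}\otimes C_2^{\otimes j}\otimes D$, and let $\Phi_s:X^\sharp\to X$ be given by $\phi_s$ in each of the $j$ factors. For a submodule $N\subset X$, let $N^\sharp\subset X^\sharp$ be spanned by the homogeneous elements $c$ such that $\Phi_s(c)\in N$ for \emph{all} admissible sections $s$. If $\Theta$ is an operator on $C_2$ or on $M$, we write $\Theta_{(i)}$ for its action in the $i$-th of the $j$ factors.

\begin{lem}
\begin{enumerate}[{\rm(i)}]
\item The map $N\mapsto N^\sharp$ is injective and preserves inclusions.
\item The space $N^\sharp$ is stable under the operators of \S\ref{s:L} and under $\cA_D$.
\item It is stable under $\sum_i\Theta_{(i)}$, for $\Theta=\theta_{g_1}\cdots\theta_{g_r}$ with $r\ge1$ and homogeneous $g_1,\dots,g_r\in\widehat Q$.
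\end{enumerate}
\end{lem}
\begin{proof}
Fix a graded section $s_0$ which fixes the generators $y,z_p$. For (i) it suffices to show that $N=\Phi_{s_0}(N^\sharp)$.

For a non--associative polynomial $f$ in the generators, let $\bar f$ be its value in $\widehat Q$. Define $c(f)\in C_2$ linearly by setting $c(x)=0$ for a generator $x$ and
$$c([f,f'])=\bar f\,c(f')-\bar f'c(f)+1\otimes\bar f\wedge\bar f'.$$
Induction on the degree shows that the value of $f$ at the elements $s(x)\in\mathcal E$ equals $s(\bar f)+\phi_s(c(f))$. Represent the elements of a homogeneous basis of $M$ by homogeneous polynomials $f$, which then have $\bar f=0$. The assignment $f\mapsto c(f)$ gives a graded linear map $h:M\to C_2$. Since $M$ is abelian, we obtain
$$\phi_{s_0+\sigma}\,h=1+\xi\qquad\text{on }M,$$
where $\xi:\mathcal E\to M$ is the derivation with $\xi(x)=\sigma(x)$ on the generators. On any given element, $\xi$ acts as a finite sum of substitutions.

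The restriction of $\xi$ to $M$ is $\bu(\widehat Q)$--linear. So each power $\xi^k$, $k\ge1$, is again a derivation $\mathcal E\to M$ of the same kind. It acts by zero on $Q$ and on $D$, and therefore acts on $X$ as $\sum_i\xi_{(i)}^k$. Thus these power sums preserve $N$. By Newton's formulas, so does $\prod_i(1+\xi_{(i)})$. This means that $h^{\otimes j}N\subset N^\sharp$. Since $\phi_{s_0}h=1$, part (i) follows.

For the other parts, let $c\in N^\sharp$ be homogeneous. By \eqref{cob}, the expression $\Phi_{s+\lambda\sigma}(c)$ is a polynomial in $\lambda\in\bc$ with values in $N$. Its linear coefficient, which we denote by $\Phi'_{s,\sigma}(c)$, therefore lies in $N$.

Let $\xi$ be a substitution or some $\eta_p$. Then $\sigma=\xi s-s\xi$ is an admissible map $\widehat Q\to M$, and the Leibniz rule gives $\xi\phi_s-\phi_s\xi=\hat\sigma\partial$. Hence
$$\Phi_s(\xi c)=\xi\Phi_s(c)-\Phi'_{s,\sigma}(c)\in N.$$
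Renamings permute the admissible sections, and $\cA_D$ commutes with $\Phi_s$. This proves (ii).

Finally, the $\theta_g$ commute with $\partial$, so \eqref{cartan} and $\phi_s\partial=0$ give
$$\phi_s\Theta=(\phi_s\,\epsilon_{g_1}\theta_{g_2}\cdots\theta_{g_r})\,\partial .$$
The map in parentheses is $\bu(\widehat Q)$--linear, so it equals $\hat\sigma$ for an admissible $\sigma$. Therefore $\Phi_s\big(\sum_i\Theta_{(i)}c\big)=\Phi'_{s,\sigma}(c)\in N$, which proves (iii).
\end{proof}

\subsection{}
\begin{proof}[Proof of Proposition~\ref{s:nil}]
Filter $X^\sharp$ by the total Poincar\'e--Birkhoff--Witt degree of the $j$ factors $\bu(\widehat Q)$. With $B=\Sym(\widehat Q)$, we have
$$\gr X^\sharp=Q^{\otimes a}\otimes\big(\textstyle\bigwedge^2\widehat Q\big)^{\otimes j}\otimes B^{\otimes j}\otimes D.$$
By Lemma~\ref{s:sharp}, the map $N\mapsto\gr N^\sharp$ preserves strict inclusions. The symbol of $\theta_g$ is multiplication by $g$. So $\gr N^\sharp$ is stable under the operators of \S\ref{s:L}, under $\cA_D$, and under multiplication by $\sum_iv_{(i)}$ for all $v\in B$.

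Let $Q'=[Q,Q]$, and let $\lie b\subset B^{\otimes j}$ be the ideal generated by the $j$ copies of $Q'$. If $u$ annihilates $M$, then every $\phi_s$ annihilates $u\otimes\bigwedge^2\widehat Q$. Since $I$ is of level $t$, the values on $Q$ of some power of some $J_m$ annihilate $M$. It follows from Lemma~\ref{s:pbw} that there is an $n$, independent of $N$, such that $\gr N^\sharp$ contains $\lie b^{\,n}\gr X^\sharp$.

It remains to prove the chain condition, for the operators just listed, in each of the quotients $\lie b^i\gr X^\sharp/\lie b^{i+1}\gr X^\sharp$. Such a quotient is $E\otimes D'\otimes D$, where
$$E=Q^{\otimes a}\otimes\big(\textstyle\bigwedge^2\widehat Q\big)^{\otimes j}\otimes\Sym^i(Q'^{\oplus j}),\qquad D'=\Sym(\widehat Q/Q')^{\otimes j}.$$
The module $E$ is stably Noetherian by hypothesis, because $Q'\subset Q$ and $\widehat Q/Q$ is the trivial module $\bc$. Substitutions map $\widehat Q$ into $Q'$, so they act by zero on $D'$. Hence $D'$ is the word module with $R=\bc[y_1,\dots,y_j]$, with $j$ free letters and no marks, and $\cA_{D'}$ is $D'$ acting on itself by multiplication. In characteristic zero the power sums $\sum_iv_{(i)}$ generate the algebra of $S_j$--invariants in $D'$. The last statement of Lemma~\ref{s:rey}, applied to $D'\otimes D$, completes the proof.
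\end{proof}

\section{Simple Lie algebras}\label{sec5}
Throughout this section $\lie s$ is a simple Lie algebra of dimension $t$, and we write $F_{\lie s}$ for $F_{\Id(\lie s)}$.

\subsection{}\label{s:simple}
We shall prove the following.

\begin{prop}
Let $E$ be a stably Noetherian module such that $F_I\otimes E$ is stably Noetherian for every $I$ of level $t-1$. Then $F_{\lie s}\otimes E$ is stably Noetherian.
\end{prop}

\subsection{}\label{s:cond}
Regard $x_1,x_2,\dots$ as variables ranging over $\lie s$. Let $A$ be the non--unital algebra of $\End\lie s$--valued polynomial functions generated by the $\ad x_i$. Let $\bt$ be the unital algebra generated by the traces of elements of $A$. Identifying functions with scalar operators, set
$$\bar A=\bt A,\qquad \lie c=\{c\in\bt:\bt c\subset A\},\qquad Y_k=\{f\in\LL:\ad f\in\lie c^k\bar A\}.$$
The set $\lie c$ is an ideal of $\bt$. Endomorphisms of $\LL$ preserve $A$ and $\bt$. They also preserve $\lie c$, since in the condition $\bt c\subset A$ the factor from $\bt$ may be written in variables not occurring in $c$. Hence $Y_k$ is a T--ideal containing $\Id(\lie s)$, and $Y_0=\LL$.

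We use a superscript $\circ$ for the elements depending only on $x_1,\dots,x_t$. By \cite{Pr}, the algebra $\bt^\circ$ is finitely generated and $\bar A^\circ$ is a finitely generated $\bt^\circ$--module.

\begin{lem}
For every $k$, the T--ideal $Y_k$ is of level $t-1$.
\end{lem}
\begin{proof}
Since $Y_k\supset\Id(\lie s)$, we only have to find $N$ with $I_{t-1}^{[N]}\subset Y_k$. By \S\ref{s:pol}, it suffices to consider polynomials in $x_1,\dots,x_t$.

We first show that every maximal ideal of $\bt^\circ$ comes from a point of $\lie s^t$. Let $G$ be the adjoint group. If all traces of elements of $A^\circ$ vanish at a point, then the subalgebra generated by its coordinates consists of nilpotent elements. So it lies in the nilradical of a Borel subalgebra, and all homogeneous $G$--invariants of positive degree vanish at the point. By the graded Nakayama lemma, $\bc[\lie s^t]^G$ is a finitely generated $\bt^\circ$--module. The claim now follows from lying over and the surjectivity of the quotient map.

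Next, $\lie c^\circ$ does not vanish at a point whose coordinates generate $\lie s$. Indeed, by \cite{Ra} (see also \cite{DF}) there is a multilinear polynomial $P(u_1,\dots,u_{t^2};v)$, alternating in the $u_i$, whose values on $t\times t$ matrices are scalar and not all zero. The alternation gives
$$t\,\tr(w)\,P(u;v)=\sum_iP(u_1,\dots,wu_i,\dots,u_{t^2};v).$$
So the values of $P$ on $A$ lie in $\lie c$. At a generating point $A^\circ$ specializes onto $\End\lie s$, by Burnside's theorem, and hence one of these values is non--zero there.

Let $\lie k$ be the ideal of $\bar A^\circ$ generated by the $\ad f$ with $f\in I_{t-1}^\circ$. At a zero of $\lie c^\circ$ the coordinates generate a subalgebra $\lie h$ of dimension less than $t$. By Lemma~\ref{s:level}(i), the elements of $\lie k$ then act by zero on the composition factors of the $\lie h$--module $\lie s$. Thus the non--leading coefficients of their characteristic polynomials lie in the radical $\lie q$ of $\lie c^\circ$ in $\bt^\circ$.

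By the Cayley--Hamilton theorem, $u^{t+1}\in\lie q\bar A^\circ$ for all $u\in\lie k$. The Nagata--Higman theorem (see \cite{DF}) says that a nil algebra of bounded index is nilpotent in characteristic zero, so a power of $\lie k$ lies in $\lie q\bar A^\circ$. Since $\bt^\circ$ is Noetherian, a power of $\lie q$ lies in $\lie c^k$. Hence $\lie k^N\subset\lie c^k\bar A$ for some $N$, as required.
\end{proof}

\subsection{}\label{s:point}
Substitutions act on all factors of a tensor product at once. To isolate one factor we keep track of its first variable.

Let $F=F_I$ for some $I$, and let $X=F\otimes E\otimes D$. Since $F(\emptyset)=0$, we have $X(S)=\bigoplus_{p\in S}X(S)_p$, where $X(S)_p$ is spanned by the tensors in which $p$ is the least variable occurring in $F$. Substitutions can only decrease $p$, while the $\eta_q$ and $\cA_D$ preserve it. Let $X^\bullet$ be the space $X$ with each substitution replaced by its component which preserves $p$. Thus a substitution acts on the factor $F$ as before if all its new variables exceed $p$, and by zero otherwise. Submodules of $X^\bullet$ are required to be graded by $p$ as well as by $S$.

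\begin{lem}
\begin{enumerate}[{\rm(i)}]
\item If $X^\bullet$ is Noetherian, then so is $X$.
\item If $F\otimes E$ is stably Noetherian, then $X^\bullet$ is Noetherian.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), assign to a submodule of $X$ the span of the components with largest $p$ of its homogeneous elements. This is a submodule of $X^\bullet$, and the assignment preserves strict inclusions.

For (ii), let $D_2$ be the word module with $R=\bc$, two marks and no letters. Write $(q,q')$ for the word with the marks in positions $q$ and $q'$. Let $W\subset X\otimes D_2$ be spanned by the tensors with at least one of the following properties: a variable of $F$ lies to the left of the first mark; two or more variables lie strictly between the marks; a mark has positive exponent. This is a submodule.

Given a submodule $N$ of $X^\bullet$, let $N'$ be spanned by $W$ and the elements
$$n\otimes(q,q'),\qquad n\in N(S)_p,\quad q<p<q',\quad S\cap[q,q']=\{p\}.$$
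An operator which introduces a variable in $[q,q']$ sends such an element into $W$. Any other substitution acts on it, modulo $W$, as it acts on $n$ in $X^\bullet$. So $N'$ is a submodule of $X\otimes D_2$. It clearly determines $N$, and (ii) follows.
\end{proof}

\subsection{}\label{s:rees}
Let $\tau$ be an indeterminate, and form the Rees algebra and the Rees module
$$\mathcal T=\Big(\bigoplus_{k\ge0}\lie c^k\tau^k\Big)^\flat,\qquad \cR=\Big(\bigoplus_{k\ge0}\lie c^k\bar A\,\tau^k\Big)^\flat .$$
An element of $\mathcal T(S')$ acts on $\cR(S)$ by multiplication if $S'$ is disjoint from $S$ and lies to the right of $\min S$, and by zero otherwise. We call this \emph{later multiplication}. Substitutions are defined to act by zero on $\cR$.

\begin{lem}
Let $E$ be stably Noetherian and let $D$ be a word module. The graded subspaces of $\cR\otimes E\otimes D$ which are stable under the operators of \S\ref{s:L}, under $\cA_D$ and under later multiplication by $\mathcal T$ satisfy the ascending chain condition.
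\end{lem}
\begin{proof}
We use \S\ref{s:pol} and the finite generation of $\bt^\circ$, $\lie c^\circ$ and $\bar A^\circ$. They provide finitely many multilinear forms $\gamma_\nu:\lie s^{\otimes n_\nu}\to\bc[\tau]$, $n_\nu\ge1$, whose products in disjoint sets of variables span $\mathcal T$ over the $\eta_p$. They also show that $\cR$ is a finite sum of spaces $\cR_\mu$. Here $\mu:\lie s^{\otimes n}\to\End\lie s$ is a multilinear map with $n\ge1$, and $\cR_\mu$ is spanned in the same way by the products of one copy of $\mu$ with copies of the $\gamma_\nu$. It is enough to treat one $\cR_\mu$.

We replace the forms by generic ones. Let $G=GL(\lie s)$, and let $R$ be the algebra of polynomial functions of scalar forms $\gamma'_\nu\in(\lie s^*)^{\otimes n_\nu}$. Let $D_1$ be the word module over $R$ with one mark, whose letters form a basis of $\lie s^*$ and are all attached to that mark. Put $W=\lie s^*\otimes\lie s^{\otimes n}$. The mark always occupies the first position. So, for $S\ne\emptyset$, we may identify $(D_1\otimes W)(S)$ with $\bc[\eta_p:p\in S]$ tensored with the space of functions which are polynomial in the $\gamma'_\nu$, linear in a form $\mu'\in(\lie s^*)^{\otimes n}$, and linear in each of the vectors $x_p$, $p\in S$.

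By the first fundamental theorem for $G$ \cite{We}, the invariant functions are spanned by complete contractions. These are the products of one copy of $\mu'$ with copies of the $\gamma'_\nu$, evaluated on disjoint sets of variables. In the same way $\cA_{D_1}^G$ is spanned over the $\eta_p$ by products of the $\gamma'_\nu$.

Specializing $\gamma'_\nu$ to $\gamma_\nu$ and $\mu'$ to $\mu$ gives a surjection $(D_1\otimes W)^G\to\cR_\mu$. It commutes with the operators of \S\ref{s:L}, and it carries the action of $\cA_{D_1}^G$ to later multiplication by $\mathcal T$. Now apply Lemma~\ref{s:rey} to $D_1\otimes D$.
\end{proof}

\subsection{}
\begin{proof}[Proof of Proposition~\ref{s:simple}]
Let $X=F_{\lie s}\otimes E\otimes D$. By Lemma~\ref{s:point}(i), it suffices to show that any chain $N_1\subset N_2\subset\cdots$ of submodules of $X^\bullet$ stabilizes. Let $Z_k$ be the kernel of
$$X^\bullet\to(F_{Y_k}\otimes E\otimes D)^\bullet .$$
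The target is Noetherian, by the hypothesis on $E$, Lemma~\ref{s:cond} and Lemma~\ref{s:point}(ii). So we need only find one $k$ for which the chain $N_l\cap Z_k$ stabilizes.

Give $X(S)_p$ two gradings: the number of variables lying outside the factor $F_{\lie s}$, and the degree in $\eta_p$. Order the bidegrees lexicographically. For a submodule $N$, let $\ini N$ be the span of the components of highest bidegree of the elements of the spaces $N(S)_p$. The map $N\mapsto\ini N$ preserves strict inclusions. By \eqref{flat}, the space $Z_k$ is bigraded, and $\ad$ embeds it in $(\lie c^k\bar A)^\flat\otimes E\otimes D$. We may therefore define
$$\cN_l=\bigoplus_{k\ge0}\ini(N_l\cap Z_k)\,\tau^k\ \subset\ \cR\otimes E\otimes D.$$

This space is clearly stable under renamings, the $\eta_q$ and $\cA_D$. A substitution acts on $X^\bullet$ as the sum of its action on $F_{\lie s}$ and its action on $E$. The former preserves the first degree. The latter raises the first degree by a fixed positive amount and preserves the second. Hence $\cN_l$ is stable under the action of substitutions on $E$ alone.

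We claim that, for later multiplication,
\begin{equation}\label{cond}
\lie c^\flat\tau\cdot\cN_l\subset\cN_l .
\end{equation}
Let $n\in(N_l\cap Z_k)(S)_p$. Let $c\in\lie c$ be multilinear in variables indexed by a set $S'$ which is disjoint from $S$ and lies to the right of $p$. Since $c\in A$, there is a multilinear associative polynomial $u$ with $c=u(\ad x_q:q\in S')$. Let $\xi$ be the substitution
$$z_p\mapsto u(\ad z_q:q\in S')\,z_p .$$
In every term of $n$ the variable $z_p$ lies in $F_{\lie s}$, so $\xi$ acts on that factor only. In terms of \eqref{flat}, it multiplies by $c$ and replaces $\eta_p$ by $\eta_p+\sum_{q\in S'}\eta_q$. Therefore $\xi n\in N_l\cap Z_{k+1}$, and the highest component of $\xi n$ is $c$ times that of $n$. Applying the $\eta_q$ with $q\in S'$, we obtain \eqref{cond}.

It follows that the spaces $\bt^\flat\cN_l$ are stable under all the operators in Lemma~\ref{s:rees}. So there is an $l_0$ such that they coincide for $l\ge l_0$. Call their common value $\widetilde\cN$, and write $\widetilde\cN[k]$ and $\cN_l[k]$ for the components of degree $k$ in $\tau$. By the same lemma, $\widetilde\cN$ is generated under these operators by finitely many elements. Choose $k$ larger than their degrees in $\tau$. The algebra $\mathcal T$ is generated by $\bt^\flat$ and $\lie c^\flat\tau$, and all the remaining operators preserve the degree in $\tau$. Hence $\widetilde\cN[k]=\lie c^\flat\tau\cdot\widetilde\cN[k-1]$.

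Using $\lie c\bt=\lie c$ and \eqref{cond}, we get for all $l\ge l_0$
$$\cN_l[k]\subset\widetilde\cN[k]=\lie c^\flat\tau\cdot\bt^\flat\cN_{l_0}[k-1]\subset\cN_{l_0}[k].$$
Thus $\ini(N_l\cap Z_k)=\ini(N_{l_0}\cap Z_k)$, and so $N_l\cap Z_k=N_{l_0}\cap Z_k$.
\end{proof}

\section{Proofs of the main results}\label{sec6}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm3}]
We show by induction on $t$ that all tensor powers of $F_I$ are stably Noetherian when $I$ is of level $t$. The theorem follows on taking the word module $\bc$, which has no letters and no marks. By Proposition~\ref{s:nil}, it is enough to treat $I=I_t$.

The module $F_{I_0}=\cK/\cK'$ is the word module with one mark and no letters. So Lemma~\ref{s:word} starts the induction.

Let $t>0$. We claim that
$$F_{\lie s_1}\otimes\cdots\otimes F_{\lie s_a}\otimes F_I^{\otimes b}$$
is stably Noetherian for all $a,b$, all simple $\lie s_i$ of dimension $t$ and all $I$ of level $t-1$. For $a=0$ this is the induction hypothesis. For $a>0$, let $E$ be the product with the first factor omitted. If $I'$ is of level $t-1$, then $F_{I'}\otimes E$ is a quotient of
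$$F_{\lie s_2}\otimes\cdots\otimes F_{\lie s_a}\otimes F_{I\cap I'}^{\otimes(b+1)}.$$
By induction on $a$, both $E$ and $F_{I'}\otimes E$ are stably Noetherian, and Proposition~\ref{s:simple} proves the claim.

Since $F_{I_t}$ embeds in $F_{I_{t-1}}\oplus\bigoplus_{\dim\lie s=t}F_{\lie s}$, the inductive step is complete.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorems~\ref{thm2} and~\ref{thm1}]
If some element of $\Sigma$ has a non--zero linear term, it implies every identity and there is nothing to prove. Assume that this is not the case.

For $\Sigma'\subset\Sigma$, let $H_{\Sigma'}$ be the T--ideal generated by $\Sigma'$, and let $N(\Sigma')$ be the image of $H_{\Sigma'}(\cL)\subset\cK$ in $F_I$. This is a submodule, since $H_{\Sigma'}(\cL)$ is graded and stable under all automorphisms and derivations of $\cL$. By Theorem~\ref{thm3} there is a finite $\Sigma_0\subset\Sigma$ with $N(\Sigma_0)=N(\Sigma)$.

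Suppose that $L\in\mathcal X(I)$ satisfies $\Sigma_0$, and write $L=\bc d+\lie a$ with $\lie a$ an ideal such that $I(\lie a)=0$. The homogeneous elements of $H_{\Sigma_0}(\cL)+I(\cK)$ vanish whenever we put $y=d$ and give the $z_p$ values in $\lie a$. Hence so do those of $H_\Sigma(\cL)$. Thus a multilinear $f\in H_\Sigma$ vanishes whenever each of its arguments is either $d$ or an element of $\lie a$. Such elements span $L$, so $f$ is an identity of $L$. This proves Theorem~\ref{thm2}.

The derived algebra of an affine Kac--Moody algebra $\widehat{\lie g}$ has codimension one. It is a central extension of a subalgebra of $\lie g\otimes\bc[\zeta^{\pm1}]$ for a finite--dimensional simple $\lie g$ \cite[Chapters 7 and 8]{Ka}. So $\widehat{\lie g}$ and all its subquotients lie in $\mathcal X([\Id(\lie g),\LL])$. Theorem~\ref{thm1} now follows from Theorem~\ref{thm2} and Lemma~\ref{s:level}.
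\end{proof}

\subsection{}
\begin{proof}[Proof of Corollary~\ref{s:cor}]
Apply Theorem~\ref{thm2} to the T--ideal $[I,\LL]$ and the system $\Sigma=I$. Let $H$ be the T--ideal generated by the resulting finite set. The algebra $\LL/(H+[I,\LL])$ lies in $\mathcal X([I,\LL])$ and satisfies $H$, so $I=H+[I,\LL]$. Induction on the degree gives $I=H$, which is (i).

For (ii), note first that the condition $I([L,L])=0$ is expressed by finitely many identities: substitute commutators in a finite multilinear basis of $I$. By Theorem~\ref{thm3}, the submodule of $F_I$ generated by $\Sigma$ is generated by a finite subset $\Sigma_0$.

Let $L$ satisfy $I([L,L])=0$. Consider the span of the homogeneous elements of $\cK$ which vanish for all $y\in L$ and all $z_p\in[L,L]$. It contains $I(\cK)$. It is stable under renamings, the $\eta_p$ and the substitutions for the $z_p$. It is also stable under a substitution $y\mapsto g$, as one sees by replacing $y$ with $y+\lambda g$ and taking the coefficient of $\lambda$. Hence, if it contains $\Sigma_0$, it contains $\Sigma$. This proves (ii).
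\end{proof}

\end{document}
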